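\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\Sphere}{\mathbb{S}^3}
\newcommand{\pd}{\mathcal{P}(D)}
\newcommand{\ent}[1]{#1^{\mathrm{in}}}
\newcommand{\ext}[1]{#1^{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ms}{MS}

\begin{document}
\title{The Kakimizu complex of an alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Kakimizu complex of every non-split alternating link. It is a convex polyhedron, whose dimension and defining inequalities are read from the Seifert graph. We also show that the Kakimizu complex of a hyperbolic link is a ball if the Alexander polynomial detects the genus, and that otherwise it need not be a manifold.
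\end{abstract}

\tableofcontents

\section{Introduction}

A link may bound several minimal genus Seifert surfaces, and its Kakimizu complex keeps track of which of them can be made disjoint. Our links are oriented and non-split, and `minimal genus' means of greatest Euler characteristic among Seifert surfaces without closed components. For the links considered here all such surfaces are connected, so the following definition applies.

\begin{definition}[\cite{Kak92}]
The \textit{Kakimizu complex} $\ms(L)$ has a vertex for each isotopy class of minimal genus Seifert surfaces in the exterior of $L$, and a simplex for each set of classes that have disjoint representatives.
\end{definition}

For special alternating links, a description of this complex was announced by Hirasawa and Sakuma and proved by Banks.

\begin{theorem}[\cite{HS}, \cite{Banks}]\label{banksthm}
Let $D$ be a reduced, special alternating diagram of a prime link $L$. Then $\ms(L)$ is isomorphic to a complex $\mathcal{K}(D)$ built from the flypes of $D$, and is a ball. In particular, if the Seifert graph of $D$ has no multiple edges and cannot be disconnected by removing two adjacent vertices, then $\ms(L)$ is a single vertex.
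\end{theorem}

The stated goal behind \cite{Banks} is to find $\ms(L)$ for all alternating links. Flypes are not enough for this: in the non-special case, many minimal genus surfaces come from no alternating diagram (\cite{HS}, \cite{Banks} Section 6). The complex has been found for two-bridge and special arborescent links (\cite{HT}, \cite{Sakuma}), for prime knots with at most 10 crossings (\cite{Kak05}) and for prime alternating knots with 11 crossings (\cite{Neel}). Among general results, $\ms(L)$ is contractible (\cite{PS}) and is finite for prime alternating links (\cite{HTT}). For hyperbolic knots, its maximal simplices all have the same dimension (\cite{AZ}), its diameter is at most linear in the genus (\cite{CS}), and its structure is known in genus one (\cite{VS}).

\begin{definition}[see \cite{LP}]
Let $\mathbf{1}=(1,\ldots,1)$. The hyperplanes $\xi_j-\xi_i\in\Z$ triangulate $\R^n/\R\mathbf{1}$. The vertices are the classes of integer vectors, and the simplices are the sets of vertices with representatives satisfying $\xi^0\leq\cdots\leq\xi^k\leq\xi^0+\mathbf{1}$ in each coordinate. An \textit{alcoved polyhedron} is a subcomplex defined by inequalities $\xi_j-\xi_i\leq d$ with $d\in\Z$. For $n=0$ it is a point.
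\end{definition}

In Section \ref{defsection} we single out certain subgraphs of the Seifert graph of a diagram $D$, called atoms, and define an alcoved polyhedron $\pd$ with one coordinate for each atom. The definition uses only the signs of the crossings and their order around the Seifert circles.

\begin{theorem}\label{mainthm}
If $D$ is any connected alternating diagram of a link $L$, then $\ms(L)$ is isomorphic to $\pd$.
\end{theorem}

\begin{corollary}\label{ballcor}
If $D$ has $n\geq1$ atoms then $\ms(L)$ is a convex polyhedron of dimension $n-1$. If $L$ is prime then it is a ball.
\end{corollary}

Thus $L$ has a unique minimal genus Seifert surface exactly when $D$ has at most one atom. (This special case can also be obtained from Theorem \ref{banksthm} and \cite{Kob}.) The next two results show how far the shape of the complex persists when there is no diagram to work with.

\begin{theorem}\label{generalthm}
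Let $L$ be a hyperbolic link that has a connected Seifert surface with non-singular Seifert form. Then $\ms(L)$ is a bounded alcoved polyhedron, and so is a ball.
\end{theorem}

For a knot, the hypothesis on the Seifert form says that the span of the Alexander polynomial is twice the genus. It holds for non-split homogeneous links, and so for positive ones (\cite{Cromwell}). It cannot be dropped.

\begin{theorem}\label{counterthm}
There is a hyperbolic knot $L$ for which $\ms(L)$ has an edge whose link consists of three points. In particular, $\ms(L)$ is not a manifold.
\end{theorem}

The idea is to cut the infinite cyclic cover into layers, each a product outside one indivisible piece, and to show that a surface is determined by the set of pieces below it. The pieces are essentially the guts of Agol and Zhang, who observed in \cite{AZ} that neighbouring maximal simplices differ by exchanging the order of the guts. Cutting and pasting in the cover goes back to \cite{Kak92} and \cite{PS}, and the partial order on the pieces is that of a heap (\cite{Viennot}). Our control of the monodromy is in the spirit of Penner's construction \cite{Penner}. From Theorem \ref{banksthm} we use only the last sentence.

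Section \ref{defsection} defines $\pd$. Section \ref{horsection} sets up the cut-and-paste argument, and Section \ref{stacksection} uses it to calculate $\ms(L)$ from a decomposition into pieces. We find such a decomposition from an alternating diagram in Section \ref{diagramsection}, and complete the proof of Theorem \ref{mainthm} in Section \ref{loopsection}. Theorems \ref{generalthm} and \ref{counterthm} are proved in Section \ref{nonaltsection}.

\section{The polyhedron $\pd$}\label{defsection}

Let $D\subset\sphere$ be a connected alternating diagram. Its \textit{Seifert graph} $\Gamma$ has a vertex for each Seifert circle and an edge for each crossing. We regard the edges at a vertex $u$ as points on the oriented circle $u$.

Each region of $\sphere$ complementary to the Seifert circles, together with its crossings and boundary circles, gives a special alternating diagram. The Seifert graph of this diagram is a plane bipartite graph, which we call a \textit{special component} of $\Gamma$. Every cycle of $\Gamma$ lies in a special component. As $D$ is alternating, two crossings on a Seifert circle have the same sign exactly when they are on the same side of it.

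\begin{definition}
The \textit{forward} direction around a Seifert circle is that of $L$ when we are considering positive crossings, and the opposite one for negative crossings.

A \textit{bundle} $K$ is the set of all edges joining two adjacent vertices, its \textit{ends}. It is \textit{thick} if it has at least two edges. These edges have the same sign and the same cyclic order at both ends, and they divide each end into open arcs called \textit{gaps}. For a point $x$ on an end of $K$, let $f_K(x)$ be the first edge of $K$ strictly after $x$ in the forward direction for $K$.
\end{definition}

\begin{definition}
Let $\overline\Gamma$ be the simple graph with one edge for each bundle. An \textit{atom} of $D$ is a maximal induced subgraph of $\overline\Gamma$ that has at least three vertices, is connected, and cannot be disconnected by removing one vertex or two adjacent vertices.
\end{definition}

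The atoms are found by repeatedly splitting $\overline\Gamma$ into two subgraphs that meet in a vertex or an edge (compare \cite{Tarjan}). Hence two atoms meet in at most a vertex or an edge. In an atom, any two edges at a vertex lie on a cycle. So an atom lies in a special component, and has a sign.

\begin{lemma}\label{planarlemma}
The following hold for bundles and atoms of the same sign at a vertex $u$.
\begin{itemize}
\item[(1)] Given a bundle $K$, and an atom or another bundle, the edges of the latter at $u$ that are not in $K$ lie in a single gap of $K$.
\item[(2)] If two atoms meet only in $u$ then their edges do not interleave at $u$. If they share a bundle $K$ with ends $u,v$, then their other edges at $u$ lie in two disjoint arcs of $u\setminus K$. When these arcs lie in the same gap, they occur in the same order as the corresponding arcs at $v$.
\end{itemize}
\end{lemma}
\begin{proof}
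Everything lies in one plane graph, in which adjacent circles are oppositely oriented. An atom stays connected when $u$, or both ends of $K$, are removed. The statements now follow from the Jordan curve theorem.
\end{proof}

\begin{definition}
Let $K$ be a bundle of an atom $A$. The rest of $A$ lies between some edge $c\in K$ and $f_K(c)$. Call $c$ an \textit{entrance} and $f_K(c)$ an \textit{exit} of $A$. The entrances of $A$ form a copy $\ent A$ of $A$ in $\Gamma$, and the exits form a copy $\ext A$.

Write $A\prec B$ if the distinct atoms $A,B$ share an entrance and, moving forward from it, we reach $A$ before $B$.
\end{definition}

\begin{definition}
A \textit{couple} is a subgraph of $\Gamma$ made of two edges of one bundle. Suppose a subgraph $X$ has edges $x,y$ at a vertex $u$, and $K$ is a bundle at $u$, of either sign, with $f_K(x)\neq f_K(y)$. Then the couple $\{f_K(x),f_K(y)\}$ is a \textit{successor} of $X$.

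Two subgraphs \textit{touch} if they share an edge, or if at some vertex two edges of one interleave with two edges of the other.
\end{definition}

\begin{definition}
A \textit{relay} from an atom $A$ to an atom $B$ is a sequence
\[
\ext A=X_0,\ X_1,\ \ldots,\ X_k,\ X_{k+1}=\ent B\qquad(k\geq0)
\]
in which $X_i$ is a successor of $X_{i-1}$ for $1\leq i\leq k$, and $X_k$ touches $X_{k+1}$. A step from a positive subgraph to a negative one has weight $0$, and every other step has weight $1$. The \textit{weight} of the relay is the sum over its $k+1$ steps.
\end{definition}

\begin{definition}
The alcoved polyhedron $\pd$ has a coordinate $\xi_A$ for each atom $A$, and is defined by
\[
\begin{aligned}
\xi_B-\xi_A&\leq0&&\textrm{if }A\prec B,\\
\xi_B-\xi_A&\leq d&&\textrm{if there is a relay of weight $d$ from $A$ to $B$.}
\end{aligned}
\]
\end{definition}

Finding the least weights is a shortest path problem on the set of couples, so it takes polynomial time.

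\begin{remark}
If $D$ is special, all the couples in a relay lie in one bundle $K$ shared by $A$ and $B$. The inequality then bounds $\xi_B-\xi_A$ by the number of edges of $K$ passed in going forward from $A$ to $B$. This corresponds to the non-negativity of the weights that define $\mathcal{K}(D)$.

For a non-special example, take a positive bundle $c_1,\ldots,c_m$ with ends $u,v$, and let $a<b$. Attach a negative 4--cycle $A$ at $u$ with one edge on each side of $c_a$, and a negative 4--cycle $B$ at $v$ with one edge on each side of $c_b$. The lightest relay from $A$ to $B$ runs through $\{c_a,c_{a+1}\},\ldots,\{c_{b-1},c_b\}$ and has weight $b-a$. That from $B$ to $A$ has weight $m-(b-a)$. Thus $\pd$ is a path with $m$ edges.
\end{remark}

\section{Horizontal surfaces}\label{horsection}

\subsection{Definitions}

Let $F$ be a compact, connected, oriented surface with boundary, other than a disc.

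\begin{definition}
A \textit{cobordism over $F$} is a compact, connected, oriented, irreducible 3--manifold $M$ with an identification of $\partial M$ with $\partial(F\times[0,1])$. Thus $\partial M$ consists of two \textit{ends}, the \textit{bottom} and the \textit{top}, joined by \textit{vertical annuli}. Call $M$ a \textit{rational product} if the inclusion of each end is an isomorphism on rational homology.
\end{definition}

Cutting the exterior $E$ of $L$ along a connected Seifert surface $R$ gives a cobordism $M_R$ over $R$, whose bottom we take to be the positive side of $R$. It is a rational product exactly when the Seifert form of $R$ is non-singular. The Alexander polynomial is then non-zero with span $b_1(R)$. It follows that $R$ has minimal genus, and that every minimal genus Seifert surface for $L$ is connected with non-singular Seifert form. This applies when $R$ comes from Seifert's algorithm on a connected alternating diagram (\cite{Crowell}, \cite{Murasugi}).

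\begin{remark}\label{waldremark}
We use the following standard consequences of \cite{Wald} Sections 3 and 5, for connected incompressible Seifert surfaces in $E$ and for their lifts to the infinite cyclic cover (see also \cite{Sakuma} Proposition 4.8). Properly homotopic surfaces are isotopic. Disjoint isotopic surfaces are parallel. If two isotopic surfaces are disjoint from a family of disjoint surfaces, and are parallel to no member of it, then they are isotopic in its complement. In addition, cutting $F\times[0,1]$ along an incompressible copy of $F$ separating the ends, or along incompressible annuli joining the ends, gives products.
\end{remark}

For the rest of this section $M$ is a rational product over $F$.

\begin{definition}
A compact, properly embedded surface $T\subset M$ is \textit{dividing} if $\partial T$ consists of a core of each vertical annulus, and $T$ splits $M$ into parts $T^-$ containing the bottom and $T^+$ containing the top, each with frontier $T$. It is \textit{horizontal} if it is also connected and $\chi(T)=\chi(F)$.
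\end{definition}

\begin{lemma}\label{eulerlemma}
A dividing surface $T$ without sphere components has $\chi(T)\leq\chi(F)$, with equality only if it is the union of a horizontal surface and some tori. A horizontal surface is incompressible, and cuts $M$ into two rational products.
\end{lemma}
\begin{proof}
Use rational coefficients. As $H_2(M)=0$, deleting the closed components of $T$ leaves a dividing surface, so assume there are none. Then $T^-$ and $T^+$ are connected, and each of $H_1(T^\pm)$ maps onto $H_1(M)$. The Mayer--Vietoris sequence shows that $T$ is connected, that $H_2(T^\pm)=0$ and that
\[
0\to H_1(T)\to H_1(T^-)\oplus H_1(T^+)\to H_1(M)\to0
\]
is exact. Hence $b_1(T)\geq b_1(F)$, and in the case of equality all the inclusions induce isomorphisms. Compressing a horizontal surface would violate the inequality.
\end{proof}

All loops will be oriented, non-contractible and considered up to free homotopy. They need not be simple.

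\begin{lemma}\label{conjlemma}
Two loops on a horizontal surface $S$ that are homotopic in $M$ are homotopic in $S$.
\end{lemma}
\begin{proof}
Choose a prime $p$ not dividing the order of the finite group $H_*(M,S;\Z)$. By Stallings' theorem \cite{Stallings}, $\pi_1(S)\to\pi_1(M)$ induces isomorphisms on the quotients by the terms of the mod $p$ lower central series. So every map from $\pi_1(S)$ to a finite $p$--group extends to $\pi_1(M)$. Non-conjugate elements of a free group have non-conjugate images in some finite $p$--group (\cite{LS} Proposition I.4.8).
\end{proof}

\subsection{Cutting and pasting}

\begin{proposition}\label{cutprop}
Suppose $\pi_1(M)$ contains no $\Z^2$. Any two horizontal surfaces $S,T$ can be isotoped to be transverse, with disjoint boundaries, so that the frontier $W_-$ of $S^-\cap T^-$ and the frontier $W_+$ of $S^+\cap T^+$ are both horizontal.
\end{proposition}
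\begin{proof}
Make the boundaries disjoint and minimise $|S\cap T|$. Each curve of $S\cap T$ is then essential in both surfaces. These curves cut $S$ and $T$ into \textit{patches}, none of which is a disc. The surfaces $W_\pm$ are dividing, and between them use each patch once. So $\chi(W_-)+\chi(W_+)=2\chi(F)$, and by Lemma \ref{eulerlemma} we need only rule out tori.

Suppose $W_-$, say, has a torus component. Its patches are \textit{inner annuli}, meaning annuli disjoint from $\partial M$. Let $Q$ be one of them. Each curve of $\partial Q$ borders two patches of this torus and two patches of $W_+$. Either one of these curves lies on a torus in $W_+$, or both lie on the horizontal component of $W_+$, where they cobound an annulus by Lemma \ref{conjlemma}. In both cases some curve $c$ of $\partial Q$ borders at least three inner annuli. By symmetry we may assume that two of these, $Q_-\subset S^-$ and $Q_+\subset S^+$, are in $T$.

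By Lemma \ref{conjlemma}, $Q_\pm$ together with an annulus in $S$ forms a torus. This torus is compressible and does not lie in a ball, so it bounds a solid torus $V_\pm\subset S^\pm$. If $c$ generated $\pi_1(V_\pm)$, an isotopy across $V_\pm$ would reduce $|S\cap T|$. Hence $c$ is a proper power of an element $y_\pm\in\pi_1(S^\pm)$. As $c$ is not a proper power in $\pi_1(S)$, neither $y_-$ nor $y_+$ lies in $\pi_1(S)$. By the normal form theorem for $\pi_1(S^-)*_{\pi_1(S)}\pi_1(S^+)$, the commuting elements $c$ and $y_-y_+$ generate $\Z^2$. This is a contradiction.
\end{proof}

\section{Putting surfaces into standard form}\label{stacksection}

\subsection{Stacks}

\begin{definition}
Two loops in $F$ \textit{cross} if they cannot be homotoped apart. A subsurface crosses a loop, or another subsurface, if some loop in it does.
\end{definition}

\begin{definition}
A \textit{piece} $(Z,G)$ consists of a connected, $\pi_1$--injective subsurface $Z$ of the interior of $F$, other than a disc, and a cobordism $G$ over $Z$. Call $Z$ its \textit{support}. Its \textit{block} is obtained from $F\times[0,1]$ by replacing $Z\times[0,1]$ with $G$. The \textit{stack} of a sequence of pieces is given by gluing the top of each block to the bottom of the next.
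\end{definition}

We will also insert homeomorphisms $\psi$ of $F$ into a stack, meaning that a point $z$ is glued to $\psi(z)$ in the next layer. Then $\psi$ followed by a piece supported on $Z$ is the same as that piece, supported on $\psi^{-1}(Z)$, followed by $\psi$. Layers with disjoint supports commute.

\begin{definition}
A piece $(Z,G)$ is \textit{rigid} if its block $N$ is a rational product and the following hold.
\begin{itemize}
\item[(R1)] Every horizontal surface in $N$ is parallel to an end.
\item[(R2)] No loop in one end of $N$ that crosses $Z$ is homotopic into the other end.
\item[(R3)] If $Z$ is an annulus then its core is a proper power in $\pi_1(G)$.
\end{itemize}
\end{definition}

Let $M$ be the stack of rigid pieces $(Z_i,G_i)$, indexed by $\{1,\ldots,n\}$ or by $\Z$. Isotope the supports so that any two that do not cross are disjoint. If $\chi(F)<0$ this can be done with geodesic boundaries and their standard collars, and if $F$ is an annulus it is clear. View $M$ as $F\times[0,n+1]$, or $F\times\R$, with each $Z_i\times[i-\frac14,i+\frac14]$ replaced by $G_i$. In the infinite case, Lemma \ref{conjlemma} still holds, since a homotopy meets only finitely many blocks.

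\begin{definition}
A set $I$ of indices is an \textit{ideal} if $i\in I$ whenever $i<j$, $j\in I$ and $Z_i$ crosses $Z_j$. In the infinite case, $I$ must also contain all sufficiently negative indices and no sufficiently positive ones.

The \textit{standard surface} $S_I$ is the graph of a function on $F$ that is greater than $i+\frac14$ on $Z_i$ for $i\in I$, and less than $i-\frac14$ on $Z_i$ for $i\notin I$.
\end{definition}

The set of such functions is non-empty and convex, so $S_I$ is well defined up to isotopy, and is identified with $F$. If $I\subset J$ we may take $S_I$ below $S_J$, and the region between them is the stack of the pieces indexed by $J\setminus I$.

\begin{lemma}\label{passlemma}
Let $I\subset J$ be ideals. A loop $\lambda$ on one of $S_I,S_J$ is homotopic in $M$ into the other if and only if it crosses no $Z_j$ with $j\in J\setminus I$.
\end{lemma}
\begin{proof}
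Move $\lambda$ through the blocks between the two surfaces in turn. It passes through any block whose support it does not cross. Suppose it reaches a block $N$ whose support it does cross, and yet is homotopic to a loop beyond $N$. Make the homotopy transverse to the ends of $N$ and remove contractible circles from their preimage. Some subannulus then maps into $N$, joining its ends. By Lemma \ref{conjlemma} it starts at $\lambda$, contradicting (R2).
\end{proof}

Say a loop \textit{lies below} a horizontal surface $T$ if it is homotopic into $T^-$, and \textit{lies above} $T$ if it is homotopic into $T^+$. A loop that does both is homotopic into $T$.

\begin{definition}
Choose a loop $g_i$ in $G_i$, the \textit{marker} of the piece, as follows. If $Z_i$ is an annulus, a proper power of $g_i$ is its core. Otherwise $g_i$ is a non-peripheral loop in the top of $G_i$.
\end{definition}

\begin{lemma}\label{markerlemma}
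The marker $g_i$ lies below $S_I$ if and only if $i\in I$.
\end{lemma}
\begin{proof}
One direction is clear. Suppose $i\notin I$ and $g_i$ lies below $S_I$. Both $J=I\cup\{j:j<i\}$ and $J\cup\{i\}$ are ideals. Now $g_i$ lies both below and above $S_J$, so is homotopic into $S_J$. If $Z_i$ is not an annulus, this contradicts Lemma \ref{passlemma}. If it is, Lemma \ref{conjlemma} shows that its core is a proper power in $\pi_1(S_J)$, which is impossible for a simple closed curve.
\end{proof}

\begin{proposition}\label{standardprop}
Let $M$ be a stack of $n\geq1$ rigid pieces such that $\pi_1(M)$ contains no $\Z^2$. Then every horizontal surface $T$ in $M$ is isotopic to a standard surface.
\end{proposition}
\begin{proof}
We induct on $n$. The case $n=1$ is (R1), so let $n\geq2$ and suppose $T$ is not isotopic to a standard surface.

Take any $i$ such that $\{i\}$ is an ideal, and apply Proposition \ref{cutprop} to $S=S_{\{i\}}$ and $T$. By (R1), $W_-$ is isotopic to $S$ or to the bottom. In the first case $T$ can be isotoped into $S^+$, which is a smaller stack, contrary to our assumption. By induction in $S^+$, the surface $W_+$ is isotopic to some $S_J$ with $i\in J$. As $T$ can be isotoped into $S_J^-$, this cannot be a smaller stack either. Therefore $W_-$ is parallel to the bottom and $W_+$ is parallel to the top. We draw two conclusions.

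First, $Z_i$ crosses no other support. Indeed, the curves of $S\cap T$ lie on both $W_-$ and $W_+$, so by Lemma \ref{passlemma}, viewed on $S$, they cross no support. If a loop $\lambda_i$ in $Z_i$ crossed a loop $\lambda_j$ in $Z_j$, with $j\neq i$, the two would be homotopic in $S$ into the same patch. If this patch is in $W_-$ then $\lambda_j$ is homotopic into the bottom. If it is in $W_+$ then $\lambda_i$ is homotopic into the top. Each contradicts Lemma \ref{passlemma}.

Secondly, $g_i$ does not lie below $T$. Van Kampen's theorem gives an amalgamated product
\begin{equation}\label{amalgam}
\pi_1(M)=\pi_1(S^-\cup T^-)=\pi_1(S^-)*_{\pi_1(S^-\cap T^-)}\pi_1(T^-),
\end{equation}
in which $S^-\cap T^-$ is a collar of the bottom. An element conjugate into both factors is conjugate into the edge group. By Lemma \ref{markerlemma}, $g_i$ lies below $S$ and is not homotopic into the bottom.

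The first conclusion for $i=1$ shows that $\{2\}$ is an ideal. Hence $Z_2$ crosses no other support, and $g_2$ does not lie below $T$. Nor does it lie below $S_{\{1\}}$. Now return to the position of $T$ chosen for $S=S_{\{1\}}$.

If $Z_2$ is an annulus, a power of $g_2$ is homotopic into the bottom. Then $g_2$ fixes a vertex of the Bass--Serre tree of \eqref{amalgam}, so it lies below $S$ or below $T$. If $Z_2$ is not an annulus, $g_2$ is homotopic to a loop in the copy of $Z_2$ in the top. Isotoping $W_+$ to the top carries $S\cap T$ to curves that do not cross $Z_2$, by Lemma \ref{passlemma}. So $g_2$ is homotopic into a patch, and again lies below $S$ or below $T$. This is a contradiction.
\end{proof}

\subsection{Calculating $\ms(L)$ from a stack}

\begin{theorem}\label{stackthm}
Let $R\cong F$ be a Seifert surface for $L$. Suppose $M_R$ is the stack of rigid pieces $(Z_1,G_1),\ldots,(Z_n,G_n)$, with $n\geq1$, followed by a homeomorphism $\varphi$. Suppose also that $\pi_1(M_{R'})$ contains no $\Z^2$ for any minimal genus Seifert surface $R'$. Then $\ms(L)$ is the $(n-1)$--dimensional alcoved polyhedron defined by
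\[
\xi_j-\xi_i\leq d\quad\textrm{whenever $\varphi^d(Z_i)$ crosses $Z_j$,}
\]
where either $d\geq1$, or $d=0$ and $i<j$.
\end{theorem}
\begin{proof}
The infinite cyclic cover of $E$ is the stack of pieces $(i,k)$, for $1\leq i\leq n$ and $k\in\Z$, ordered by $k$ and then by $i$. The support of $(i,k)$ is $\varphi^{-k}(Z_i)$. Choose the markers so that the deck transformation $\tau$ takes that of $(i,k)$ to that of $(i,k+1)$. An ideal $I$ with $I\subset\tau I$ has the form $\{(i,k):k<\xi_i\}$ for some $\xi\in\Z^n$. Such a set is an ideal exactly when $\xi$ satisfies the stated inequalities, and $\tau$ acts by adding $\mathbf{1}$.

Call a minimal genus Seifert surface $R'$ \textit{standard} if each of its lifts is isotopic to a standard surface. This holds for $R$. Let $R'$ be standard, with a lift $\tilde R'$ isotopic to $S_I$. By Lemma \ref{markerlemma}, $I$ is the set of pieces whose markers lie below $\tilde R'$. It follows that $\tau\tilde R'$ is isotopic to $S_{\tau I}$ and that $I\subset\tau I$. By Remark \ref{waldremark} the two isotopies can be performed together. Hence the copy of $M_{R'}$ between $\tilde R'$ and $\tau\tilde R'$ is the stack of the $n$ pieces in $\tau I\setminus I$.

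Applying Proposition \ref{standardprop} to each copy of $M_{R'}$ shows that every neighbour of $R'$ in $\ms(L)$ is standard. Since $\ms(L)$ is connected (\cite{Kak92} Theorem A), every vertex is standard. We obtain a map $R'\mapsto\xi$ from the vertices of $\ms(L)$ to those of the polyhedron. It is injective, because surfaces with isotopic lifts are properly homotopic.

With $R'$ and $I$ as above, any chain of ideals $I\subset I_1\subset\cdots\subset I_k\subset\tau I$ is realised by disjoint horizontal surfaces in $M_{R'}$. These are minimal genus Seifert surfaces. Conversely, a family of disjoint minimal genus Seifert surfaces that includes $R'$ gives such a chain, by Lemma \ref{markerlemma}. So the map is an isomorphism provided it is onto the vertices.

Let $J\subset\tau J$ be an ideal, translated so that $I\subset J$, and put $J_k=J\cap\tau^kI$. Then $J_0=I$ and $J_k\subset J_{k+1}\subset\tau J_k$, so each $J_k$ is realised in turn. For large $k$ we have $J_k=J$. Finally, the $n$ surfaces between the blocks span an $(n-1)$--simplex.
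\end{proof}

\section{Decomposing an alternating diagram}\label{diagramsection}

\subsection{The stack given by a diagram}

The following is the usual description of the monodromy of a Murasugi sum (\cite{GabaiMS}), without the assumption that the summands are fibres.

\begin{lemma}\label{sumlemma}
Let $R$ be a Murasugi sum of connected surfaces $R_1,R_2$ along a disc $\Delta$, with $R_1$ in the ball on the positive side of $\Delta$. Then $M_R$ is the stack of $(R_1,M_{R_1})$ and $(R_2,M_{R_2})$, in that order.
\end{lemma}
\begin{proof}
Write the summing sphere as $\Delta\cup\Delta'$. The disc $\Delta'$ cuts $M_R$ into two parts. One is $M_{R_1}$, with $\Delta'$ as the copy of $\Delta$ in its top. The other is $M_{R_2}$, with $\Delta'$ as the copy of $\Delta$ in its bottom. Adding collars gives the stack.
\end{proof}

Let $D$ be a connected alternating diagram. Construct $R$ by Seifert's algorithm, capping each circle above or below $\sphere$ so that its positive crossings are on the positive side of the cap and its negative crossings are on the negative side. Let $F$ be the underlying ribbon surface of $\Gamma$. For a subgraph $X$, let $F(X)\subset F$ consist of the bands of $X$ together with, in each disc, the convex hull of their ends. If $X$ and $Y$ do not touch then $F(X)$ and $F(Y)$ are disjoint.

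Suppose for the moment that $D$ is special. Call a vertex an $a$--vertex or a $b$--vertex according as the normal to $R$ there points above or below $\sphere$. Let $r^+(c)$ and $r^-(c)$ be the faces of $\Gamma$ on the forward and backward sides of an edge $c$. At the middle of the band $c$, the normal points forward. The handlebody $M_R$ retracts to a graph $\Theta$ with a vertex $p_a$ above $\sphere$, a vertex $p_b$ below it, and an edge through each face. The inclusions of the ends become the following maps $\Gamma\to\Theta$.
\begin{equation}\label{pushoff}
\begin{array}{llll}
\textrm{Bottom:}&a\textrm{--vertex}\mapsto p_a,&b\textrm{--vertex}\mapsto p_b,&c\mapsto r^+(c).\\
\textrm{Top:}&a\textrm{--vertex}\mapsto p_b,&b\textrm{--vertex}\mapsto p_a,&c\mapsto r^-(c).
\end{array}
\end{equation}

If $\Gamma$ is a single thick bundle $K$, then $R$ is the fibre of a $(2,m)$ torus link. So $M_R$ is given by a homeomorphism $\varphi_K$ of $F(K)$ fixing the boundary. Here $r^+(c)=r^-(f_K(c))$, and \eqref{pushoff} gives the following.

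\begin{remark}\label{rotationremark}
Up to homotopy, $\varphi_K$ interchanges the two ends of $K$ and takes each edge $c$ to $f_K(c)$. It takes the path to an end $u$ from a boundary point $x$ in a gap at $u$ to the same path followed by $f_K(x)$.
\end{remark}

\begin{definition}
For general $D$ and a sign $\eps$, let $\varphi_\eps$ be the product of the maps $\varphi_K$ over all thick bundles of sign $\eps$. By Lemma \ref{planarlemma} these have disjoint supports.

For an atom $A$, let $M_A$ be the cobordism $M_{R_A}$, where $R_A$ comes from the special alternating diagram with the graph and sign of $A$. The \textit{piece of $A$} is $(F(\ent A),M_A)$.
\end{definition}

\begin{proposition}\label{decompprop}
The cobordism $M_R$ is the stack consisting of the pieces of the positive atoms, then $\varphi_+$, then the pieces of the negative atoms, then $\varphi_-$. The atoms occur in an order in which $A$ precedes $B$ whenever $A\prec B$.
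\end{proposition}
\begin{proof}
We induct on the number of crossings. The result holds if $\Gamma$ is a point, a single bundle, or a single atom with no thick bundles. Otherwise we split $R$ as in Lemma \ref{sumlemma} and apply the result to $R_1$ and $R_2$.

Suppose some circle $u$ has crossings on both sides. Split $R$ along the disc $u$. By the choice of caps, the edges of $R_1$ at $u$ are positive and those of $R_2$ are negative. So the negative layers of $R_1$ have supports disjoint from $R_2$, and the positive layers of $R_2$ have supports disjoint from $R_1$. Commuting layers gives the required order. If $D$ is special and $\Gamma$ has a cut vertex, then $R$ is a boundary connected sum, and all layers of $R_1$ commute with all those of $R_2$.

In the remaining case $D$ is special, $\Gamma$ has no cut vertex, and some bundle $K$, with ends $u,v$, is thick or has $\Gamma\setminus\{u,v\}$ disconnected. The edges of $K$ and the components of $\Gamma\setminus\{u,v\}$ are arranged cyclically. Choose $c\in K$ that is immediately followed by a component $C$. Let $\Gamma_1$ consist of $C$, the edges joining it to $u$ and $v$, and $c$. Let $\Gamma_2=\Gamma\setminus C$. Both have fewer edges than $\Gamma$.

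Take a circle in $\sphere$ that runs through $u$, along $c$, through $v$, and back across the face just beyond $C$. Turn the discs $u,v$ about the core of the band $c$ until they are vertical, as the middle of the band already is. The disc $\Delta=u\cup c\cup v$ then lies in the vertical sphere through this circle. This expresses $R$ as a Murasugi sum of the surfaces $R_1,R_2$ of $\Gamma_1,\Gamma_2$. Since the normal at $c$ points forward, $R_1$ is on the positive side.

The atoms and thick bundles of $\Gamma$ are those of $\Gamma_1$ and $\Gamma_2$, and the entrances are unchanged. No thick bundle of $\Gamma_1$ touches $\Gamma_2$, so the homeomorphism from $R_1$ commutes with the pieces from $R_2$. As $C$ immediately follows $c$, we never have $B\prec A$ with $A$ in $\Gamma_1$ and $B$ in $\Gamma_2$.
\end{proof}

\subsection{The pieces of the atoms are rigid}

\begin{lemma}\label{peripherallemma}
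Let $A$ be an atom. If a loop in the bottom of $M_A$ is homotopic to a loop in the top, then both are peripheral in $R_A$.
\end{lemma}
\begin{proof}
Each face of $A$ is bounded by a cycle. If two adjacent vertices lie on a face then so does the edge between them, as otherwise they would separate $A$. Both maps in \eqref{pushoff} are immersions. So we can write the two loops as reduced closed paths, with edges $c_i$ from $u_i$ to $u_{i+1}$ and $c'_i$ from $u'_i$ to $u'_{i+1}$, such that
\[
r^+(c_i)=r^-(c'_i)=r_i,\qquad r_i\neq r_{i-1},
\]
and exactly one of $u_i,u'_i$ is an $a$--vertex. Both $u_i$ and $u'_i$ lie on $r_{i-1}$ and on $r_i$. The edges around $r_i$ have $r_i$ alternately on their forward and backward sides, so $c_i$ and $c'_i$ run the same way around $r_i$. In particular, $u_i$ and $u'_i$ are adjacent either for all $i$ or for none.

Suppose they are joined by an edge $d_i$. Its two faces are $r_{i-1}$ and $r_i$. If $r_i=r^+(d_i)$ for some $i$, then $c_i=d_i$ and $c'_i=d_{i+1}$, so $r_{i+1}=r^+(d_{i+1})$. Thus $c'_i=c_{i+1}$ and $r^+(c_i)=r^-(c_{i+1})$ for all $i$. The two paths coincide, and leave each vertex by the next edge forward, so they follow a component of $\partial R_A$. The case where $r_i=r^-(d_i)$ for all $i$ is the same with the direction reversed.

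Suppose instead they are never adjacent. The simple closed curve through $u_i,r_i,u'_i,r_{i-1}$ separates $u_{i+1}$ from $u'_{i+1}$, so $r_{i+1}=r_{i-1}$. Hence all the vertices $u_i$, and therefore all the edges $c_i$, lie on the same two faces. These faces then have the same boundary, so $A$ is a cycle and every loop in $R_A$ is peripheral.
\end{proof}

\begin{proposition}\label{rigidprop}
The piece $(Z,M_A)$ of an atom $A$ is rigid.
\end{proposition}
\begin{proof}
The co-cores of the bands outside $\ent A$ give product discs that cut the block $N$ into $M_A$ and some balls. So $N$ is a handlebody and a rational product.

A horizontal surface $T$ is incompressible, so can be isotoped to meet each of these discs in a single arc. By Lemma \ref{eulerlemma} and a count of Euler characteristic, $T$ meets each ball in a disc and meets $M_A$ in a horizontal surface. The latter is a minimal genus Seifert surface for $\partial R_A$. The diagram of $A$ is reduced, and its link is prime by \cite{Menasco} Theorem 1. So by Theorem \ref{banksthm} this surface is parallel to an end of $M_A$. This gives (R1).

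If $Z$ is an annulus then $A$ is a cycle of length $2p\geq4$, and $M_A$ is a solid torus around which $Z$ winds $p$ times. This gives (R3).

For (R2), suppose a loop $\lambda$ that crosses $Z$ is homotopic to a loop in the other end. Arrange that both loops meet $\partial Z$ minimally, and that the homotopy is transverse to the vertical annuli of $M_A$ with no contractible circles in their preimage. As the ends are $\pi_1$--injective, minimality ensures that every arc in the preimage runs from one loop to the other. If there are no arcs then $\lambda$ is a non-peripheral loop in $Z$ that is homotopic in $M_A$ into the other end. This contradicts Lemma \ref{peripherallemma}.

Otherwise, two consecutive arcs bound a square in $M_A$ that joins an essential arc $\delta$ in $Z$ to the other end. If $Z$ is an annulus, the boundary of the square has intersection number $\pm1$ with the core of $Z$. However, it is null-homotopic in $M_A$, so this number is divisible by $p$. If $Z$ is not an annulus, the boundary loops at the two endpoints of $\delta$, joined along $\delta$, generate a non-cyclic subgroup of $\pi_1(Z)$. The square shows that each of its elements is homotopic into the other end. Some element is non-peripheral, which again contradicts Lemma \ref{peripherallemma}.
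\end{proof}

\section{Following loops through the stack}\label{loopsection}

To apply Theorem \ref{stackthm} we must find when the image of one support first crosses another. This is possible because $\varphi_+$ and $\varphi_-$ move edges in opposite directions, which prevents cancellation.

\subsection{The effect of $\varphi_\pm$ on a path}

\begin{definition}
A \textit{turn} of a path in $\Gamma$ at a vertex $u$ is a pair $(x,y)$ of consecutive edges at $u$, which we draw as a chord of the disc $u$. The path is \textit{reduced} if $x\neq y$ for every turn.
\end{definition}

\begin{remark}\label{crossremark}
Two reduced closed paths cross in $F$ if they make interleaved turns at some vertex. They also cross if they share an edge $c$, continue at each end of it along different edges $e$ and $x$ respectively, and the cyclic order of $c,e,x$ is the same at both ends. In each case, their lifts to the universal cover have linked endpoints.
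\end{remark}

Fix a sign $\eps$ and a turn $(x,y)$ at $u$. Let $K_1,\ldots,K_m$ be the thick bundles of sign $\eps$ at $u$ that contain $x$ or $y$ or separate them, in the order in which the chord meets the surfaces $F(K_i)$. Remark \ref{rotationremark} gives the following rule for $\varphi_\eps$.
\begin{quote}
Replace the turn with a path that, for $i=1,\ldots,m$, leaves $u$ along $f_{K_i}(x)$ and returns along $f_{K_i}(y)$. If $x\in K_1$, the first of these edges takes the place of $x$. If $y\in K_m$, the last takes the place of $y$.
\end{quote}
Edges outside the thick bundles of sign $\eps$ are kept. The turn $(x,y)$ gives rise to a \textit{far turn} $(f_{K_i}(x),f_{K_i}(y))$ at the other end of each $K_i$. It also gives rise to \textit{near turns} at $u$. These are the turns $(f_{K_i}(y),f_{K_{i+1}}(x))$, together with $(x,f_{K_1}(x))$ if $x\notin K_1$ and $(f_{K_m}(y),y)$ if $y\notin K_m$. If $m=0$ the only near turn is $(x,y)$.

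\begin{remark}\label{exitremark}
Let $A$ have sign $\eps$. By Lemma \ref{planarlemma}, the rule changes a path in $\ent A$ only by replacing each entrance in a thick bundle with three traversals of the corresponding exit. So $\varphi_\eps$ takes the loops in $F(\ent A)$ to the loops in $F(\ext A)$.
\end{remark}

\begin{definition}
A turn $(x,y)$ at $u$ is \textit{$\eps$--tight} if, for each thick bundle $K$ of sign $\eps$ at $u$, one of the following holds up to exchanging $x$ and $y$.
\begin{itemize}
\item $x,y\in K$.
\item $x\in K$, $y\notin K$ and $f_K(y)=x$.
\item $x,y\notin K$ and $f_K(x)=f_K(y)$.
\end{itemize}
\end{definition}

From now on fix an atom $A$. Let $\eps_0$ be its sign, and set $\eps_t=(-1)^t\eps_0$ and $\Phi_t=\varphi_{\eps_t}\cdots\varphi_{\eps_1}$. For a reduced closed path $\alpha_0$ in $\ext A$, let $\alpha_t$ be the path representing $\Phi_t(\alpha_0)$ given by applying the rule $t$ times.

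\begin{lemma}\label{tightlemma}
The path $\alpha_t$ is reduced and its turns are $\eps_t$--tight. Suppose a turn $(x,y)$ of $\alpha_t$ has an edge in a thick bundle $K$ of sign $\eps_{t+1}$. Then $f_K(x)\neq f_K(y)$, and each closed arc of the circle between these two edges contains an edge of $K$ used by $\alpha_t$.
\end{lemma}
\begin{proof}
For $t=0$, tightness follows from Lemma \ref{planarlemma} and the definition of an exit, and the last statement is vacuous. Let $t\geq1$. The two edges of a near turn are always distinct. Those of a far turn are distinct because $K_i$ separates $x$ from $y$, or by the last statement for $t-1$. So $\alpha_t$ is reduced. The surfaces $F(K)$ of sign $\eps_t$ are disjoint, and the chord $(x,y)$ meets none of them between $F(K_i)$ and $F(K_{i+1})$, before $F(K_1)$ or after $F(K_m)$. Hence all near and far turns are $\eps_t$--tight.

The last statement is clear if $x,y\in K$, so suppose $x\in K$ and $y\notin K$. Then $(x,y)$ is a near turn arising from a turn $(x,y_0)$ of $\alpha_{t-1}$. Either $y=y_0$, or $y=f_{K'}(x)$ for a bundle $K'$ that contains $y_0$ or separates it from $x$. As $K'$ has the opposite sign to $K$, in moving from $x$ in the forward direction for $K$ we reach $y_0$ no later than $y$.

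The turn $(x,y_0)$ is tight for $\eps_{t-1}=\eps_{t+1}$. If $y_0\notin K$ then $f_K(y_0)=x$, so $f_K(y)=x\neq f_K(x)$ and both arcs contain $x$. If $y_0\in K$ then $f_K(x)$ is in the forward arc $(x,y_0]$ and $f_K(y)$ is in the forward arc $(y_0,x]$. These edges are therefore distinct, one arc between them contains $y_0$, and the other contains $x$. Both $x$ and $y_0$ are used by $\alpha_t$.
\end{proof}

\subsection{The edges that are reached}

Let $\widehat\Gamma$ be the cover of $\Gamma$ pulled back from the universal cover of $\overline\Gamma$. It is a tree with each edge replaced by a bundle. The rule is local, so it applies to paths in $\widehat\Gamma$.

\begin{definition}
Fix a component $H_0$ of the preimage of $\ext A$. Let $\mathcal{A}_0$ be the set of all bi-infinite lifts to $H_0$ of all reduced closed paths in $\ext A$, and let $\mathcal{A}_t$ be the result of applying the rule to them $t$ times. Let $H_t$ be the union of the paths in $\mathcal{A}_0,\ldots,\mathcal{A}_t$, and call the turns of these paths \textit{$t$--turns}.

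A $t$--turn is \textit{active} if it occurs in some $\mathcal{A}_s$ with $s\leq t$ and $s\equiv t\pmod2$.
\end{definition}

\begin{remark}\label{activeremark}
The turns to which an active $t$--turn gives rise under $\varphi_{\eps_{t+1}}$ are $(t+1)$--turns. Any other $t$--turn is $\eps_{t+1}$--tight. An edge of $H_t$ of sign $\eps_{t+1}$ belongs to an active turn at each of its ends, since $\varphi_{\eps_t}$ keeps it. Finally, each edge of $H_{t+1}\setminus H_t$ is $f_K(z)$ for some $z\in H_t$, so each $H_t$ is connected.
\end{remark}

Say a turn \textit{leaves} an arc of a Seifert circle if exactly one of its edges is in the arc.

\begin{lemma}\label{connectlemma}
Let $w$ be a vertex of $\widehat\Gamma$. If an arc $\Lambda$ of the circle $w$ contains some but not all of the edges of $H_t$ at $w$, then some $t$--turn leaves $\Lambda$.
\end{lemma}
\begin{proof}
Any two edges of $H_0$ at a vertex form a $0$--turn. Assume the result for $t$, and suppose $\Lambda$ is a counterexample for $t+1$. Call the edges of $H_t$ \textit{old}. By induction $\Lambda$ contains all or none of the old edges at $w$. Passing to its complement if necessary, assume it contains none.

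Consider any turn of $\mathcal{A}_{t+1}$ at $w$ with an edge in $\Lambda$. There is at least one, and both its edges are in $\Lambda$. It arises from a turn $(x,y)$ of $\mathcal{A}_t$. It is not a near turn, because any arc containing both edges of a near turn contains $x$ or $y$. So it is a far turn $(f_K(x),f_K(y))$, with $(x,y)$ at the other end $u$ of $K$. By Lemma \ref{tightlemma}, neither $x$ nor $y$ is in $K$.

Fix one such $K$. Let $\Lambda'$ be the set of points $z$ of the circle $u$ with $f_K(z)\in\Lambda$. This is an arc or the whole circle, and it contains the old edge $x$. It contains no old edge of $K$. Indeed, such an edge would belong to an active turn at $u$, giving a far turn of a kind just excluded.

Suppose a $t$--turn $(x',y')$ leaves $\Lambda'$, with $x'\in\Lambda'$. Then $x'\notin K$, $f_K(x')\in\Lambda$ and $f_K(y')\notin\Lambda$. If the turn is active, it gives a far turn leaving $\Lambda$. If it is $\eps_{t+1}$--tight, then $f_K(x')=y'$ is an old edge in $\Lambda$. Neither is possible. By induction, $\Lambda'$ therefore contains every old edge at $u$.

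It follows that $K$ has no old edges. Since $H_t$ is connected and $\widehat\Gamma$ is a tree of bundles, $w$ is not in $H_t$ and $u$ is its only neighbour in $H_t$. So each edge of $H_{t+1}$ at $w$ is $f_K(z)$ for an old edge $z$ at $u$, and lies in $\Lambda$. This contradicts the choice of $\Lambda$.
\end{proof}

\begin{corollary}\label{successorcor}
Every successor of $H_t$ of sign $\eps_{t+1}$ is contained in $H_{t+1}$.
\end{corollary}
\begin{proof}
Let $\{f_K(x),f_K(y)\}$ be such a successor. By Lemma \ref{connectlemma} there is a $t$--turn $(x',y')$ with $f_K(x)=f_K(x')\neq f_K(y')$. If it is active, or if $x'\in K$, then $f_K(x')\in H_{t+1}$ by Remark \ref{activeremark}. Otherwise tightness gives $f_K(x')=y'\in H_t$. The same applies to $f_K(y)$.
\end{proof}

\subsection{Relating $\pd$ and $\ms(L)$}

\begin{definition}
The \textit{duration} of a relay from $A$, or of an initial part of one, counts $1$ for each step at which the sign changes and $2$ for each other step. Thus a sequence of duration $t$ ends with a subgraph of sign $\eps_t$.

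Say $A$ \textit{reaches} an atom $B$ \textit{at time} $s\geq1$ if $B$ has sign $\eps_s$ and $\Phi_{s-1}(F(\ext A))$ crosses $F(\ent B)$.
\end{definition}

\begin{proposition}\label{upperprop}
If $A$ reaches $B$ at time $s$, there is a relay from $A$ to $B$ of duration at most $s$.
\end{proposition}
\begin{proof}
We claim that if a loop $\beta$ crosses $\Phi_t(F(\ext A))$, then there is a sequence of successors $\ext A=X_0,\ldots,X_k$ of duration at most $t$ such that $\beta$ crosses $F(X_k)$. Given this, take $t=s-1$ and $\beta$ in $F(\ent B)$. Then $X_k$ touches $\ent B$. The resulting relay has duration at most $s+1$ and of the same parity as $s$, as required.

The claim is clear for $t=0$. For the step from $t$ to $t+1$, let $\eps=\eps_{t+1}$ and apply the claim to $\varphi_\eps^{-1}(\beta)$. Then $\beta$ crosses $\varphi_\eps(\lambda)$ for some reduced closed path $\lambda$ in $X_k$. By parity again, it suffices to show that $\beta$ crosses $\lambda$ or a successor of $X_k$ of sign $\eps$.

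If $X_k$ is a couple of sign $\eps$, then $\varphi_\eps(\lambda)$ lies in such a successor. If $X_k$ has sign $-\eps$, the rule inserts into each turn $(x,y)$ some successors $\{f_K(x),f_K(y)\}$, each of which interleaves with that turn. If $X_k=\ext A$ has sign $\eps$, the rule inserts the successor $\{c,f_K(c)\}$ at each edge $c$ of $\lambda$ in a thick bundle $K$. In the last two cases, each inserted loop crosses $\lambda$ at the point of insertion, by Remark \ref{crossremark}. So, in a hyperbolic structure on $F$, the loop $\varphi_\eps(\lambda)$ is homotopic into the union of the geodesics representing $\lambda$ and these successors. Hence $\beta$ crosses one of them.
\end{proof}

\begin{proposition}\label{lowerprop}
Let $B\neq A$ be an atom with $A\not\prec B$. If there is a relay from $A$ to $B$ of duration $t+1$, then $A$ reaches $B$ at some time no later than $t+1$.
\end{proposition}
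\begin{proof}
The sign of $B$ is $\eps_{t+1}$. By repeated use of Corollary \ref{successorcor}, $H_t$ contains a lift of the subgraph $X_k$ that touches $\ent B$ (or covers it, if $k=0$). We use the same names for edges of $\widehat\Gamma$ and their images. There are three cases.

First suppose $H_t$ contains an entrance $c$ of $B$ that lies in a thick bundle $K$. Then $c$ is used by some $\alpha_s$ with $s\leq t$ and $s\equiv t\pmod 2$. Choose a cycle $\beta$ in $\ent B$ through $c$. At either end of $c$, let $\beta$ continue along $e$ and $\alpha_s$ along $x$. The edge $e$ is in the gap immediately after $c$. The edge $x$ is not, since $f_K(x)\neq f_K(c)$ by Lemma \ref{tightlemma}. So the forward order is $c,e,x$ at both ends, and $\alpha_s$ crosses $\beta$. Thus $A$ reaches $B$ at time $s+1$.

Next suppose $H_t$ contains an entrance $c$ of $B$ that is alone in its bundle. The rule never introduces such an edge, so $c$ is in $\ext A$. Then $A$ and $B$ share the entrance $c$, so $B\prec A$ and $t+1\geq2$. Choose cycles $\alpha_0$ in $\ext A$ and $\beta$ in $\ent B$ through $c$. With notation as before, the forward order is $c,e,x$ at both ends. In $\alpha_1$ the turn $(c,x)$ becomes a turn $(c,y)$, with $y$ in the forward arc $[x,c)$. Hence $\alpha_1$ crosses $\beta$, and $A$ reaches $B$ at time $2$.

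Finally suppose $H_t$ contains no entrance of $B$. Then, at some vertex, $H_t$ has edges on both sides of a chord $(e,e')$ joining two entrances of $B$. Let $\beta$ be a cycle in $\ent B$ making this turn. By Lemma \ref{connectlemma}, some turn of some $\mathcal{A}_s$, with $s\leq t$, interleaves with $(e,e')$. Take the least such $s$. If $s\equiv t\pmod2$ then $A$ reaches $B$ at time $s+1$, so suppose instead that $\eps_s$ is the sign of $B$.

If $s=0$, a turn in $\ext A$ interleaves with a turn in $\ent B$ of the same sign. By Lemma \ref{planarlemma}(2) this can happen only if $A\prec B$. So $s\geq1$. By Lemma \ref{planarlemma}(1) and the definition of an entrance, no bundle of sign $\eps_s$ has edges strictly on both sides of $(e,e')$. Our turn is therefore a near turn, arising from some turn $(x,y)$ of $\mathcal{A}_{s-1}$. By the choice of $s$, the edges $x,y$ are on the same side of $(e,e')$. Each bundle $K_i$ in the rule has an edge in each closed arc between $x$ and $y$. It thus has an edge on this side, and none on the other. So no near turn interleaves with $(e,e')$, which is a contradiction.
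\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $D$ has no atoms then $M_R$ is a product by Proposition \ref{decompprop}. In this case $L$ is fibred and $\ms(L)$ is a point. Assume there is an atom.

Every closed incompressible surface in the complement of a prime, non-split alternating link contains a meridian (\cite{Menasco} Theorem 2). The same follows for composite links, since such a surface either meets a decomposing annulus in meridians or can be isotoped into the exterior of a prime summand. No such surface can be disjoint from a Seifert surface. Hence $M_{R'}$ is a handlebody for every minimal genus Seifert surface $R'$, and $\pi_1(M_{R'})$ contains no $\Z^2$.

By Propositions \ref{decompprop} and \ref{rigidprop} we may apply Theorem \ref{stackthm}, with $\varphi=\varphi_-\varphi_+$. The support $Z_A$ is $F(\ent A)$ if $A$ is positive and $\varphi_+^{-1}(F(\ent A))$ if $A$ is negative. It remains to compare the inequalities for distinct atoms $A,B$. Let $\nu_A$ be $0$ if $A$ is positive and $1$ if it is negative, and put $s=2d+\nu_B-\nu_A$.

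If $s=0$ then $d=0$ and $A,B$ have the same sign. By Lemma \ref{planarlemma} and Remark \ref{crossremark}, $Z_A$ crosses $Z_B$ exactly when $A$ and $B$ share an entrance. This gives the inequalities $\xi_B-\xi_A\leq0$ for $A\prec B$. For such a pair, all other upper bounds on $\xi_B-\xi_A$ in either system are redundant.

If $s\geq1$ then, by Remark \ref{exitremark}, $\varphi^d(Z_A)$ crosses $Z_B$ exactly when $A$ reaches $B$ at time $s$. A relay from $A$ to $B$ has duration $s$ exactly when it has weight $d$. So, when $A\not\prec B$, Propositions \ref{upperprop} and \ref{lowerprop} show that the least $d$ is the same in both systems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ballcor}]
The dimension is given by Theorem \ref{stackthm}. If $L$ is prime then $\ms(L)$ is finite by \cite{HTT}, so the polyhedron is bounded.
\end{proof}

\section{Non-alternating links}\label{nonaltsection}

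\subsection{Non-singular Seifert forms}

\begin{proof}[Proof of Theorem \ref{generalthm}]
We may assume $L$ is not fibred. As $L$ is hyperbolic, $\ms(L)$ is finite (see \cite{PS} Section 1). Also, any $\Z^2$ in $\pi_1(E)$ contains a power of a meridian, so there is none in the complement of an incompressible Seifert surface. Cut $E$ along the surfaces of a maximal simplex. By Lemma \ref{eulerlemma} each resulting cobordism $N$ is a rational product. It is not a product, and by maximality it satisfies (R1). By Theorem \ref{stackthm} it suffices to show that $N$ is the block of a rigid piece followed by a homeomorphism (compare \cite{AZ} Section 3).

By the characteristic pair theorem \cite{JS}, applied to $N$ and its ends, there is a union of disjoint $[0,1]$--bundles and Seifert fibred spaces in $N$ into which every essential singular annulus with boundary in the ends can be homotoped. Keep only the components that meet both ends. The $[0,1]$--bundles among these are products. A Seifert fibred one meets each end in fibred annuli, which are parallel by Lemma \ref{conjlemma}. Replace it with a neighbourhood of a fibred annulus joining the two ends. After adding a collar of the vertical annuli, we have a product $W\times[0,1]\subset N$ with incompressible frontier. Any loop in one end that is homotopic into the other is homotopic, within its end, into $W$.

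Let $G$ be a component of the closure of the complement of this product. By excision, the intersection of $G$ with either end has the rational homology of $G$. These two surfaces are therefore connected and homeomorphic, so $G$ is a cobordism. Thus $N$ is a stack of pieces with disjoint supports, followed by a homeomorphism. By (R1), exactly one of these pieces, $(Z,G)$, is not a product, and the others can be absorbed into the homeomorphism. Since $Z$ is disjoint from the interior of $W$, (R2) holds. If $Z$ is an annulus then $\partial G$ is a compressible torus not contained in a ball, so $G$ is a solid torus. As it is not a product, (R3) holds.
\end{proof}

\subsection{A Kakimizu complex that is not a manifold}

Without Lemma \ref{conjlemma}, the complement of a surface may contain a solid torus with six sutures, and a surface can pass through this in five ways.

\begin{proof}[Proof of Theorem \ref{counterthm}]
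Let $G\subset\Sphere$ be an unknotted solid torus with six parallel sutures of slope $1$. The complementary solid torus has a contact structure with these sutures as dividing set. By \cite{HKM} Theorem 1.1, it contains a graph with endpoints on the sutures such that a neighbourhood of the graph and the complement of this neighbourhood are both product sutured manifolds, the first meeting $G$ in product discs. The second is a neighbourhood of a connected Seifert surface $R$. Thus product discs cut $M_R$ into $G$ and some product balls. Since $G$ is taut, so is $M_R$ (\cite{GabaiFol} Lemma 3.12), and $R$ has minimal genus.

By Lemma \ref{sumlemma}, plumbing on Hopf bands preserves this description. So we may assume $R$ has positive genus and two boundary components. The solid torus $G$ meets each end of $M_R$ in three annuli, whose cores are independent in $H_1(R)$. Choose non-peripheral cores $c$ in the bottom and $c'$ in the top. Choose an arc $a$ joining the two components of $\partial R$ such that no essential arc or closed curve in $R$ misses $a\cup c$ or misses $a\cup c'$. The image of any arc joining them under a high power of a pseudo-Anosov map will do.

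Plumb an unknotted annulus with two full twists onto the negative side of $R$ along $a$. Let $\gamma$ be its core, $R_0$ the resulting surface and $L$ the knot $\partial R_0$. Then $R_0$ has minimal genus (\cite{GabaiMS}). By Lemma \ref{sumlemma}, a second minimal genus surface $R_1$ cuts $M_{R_0}$ into handlebodies $N_1,N_2$. Product discs reduce $N_1$ to $G$, and reduce $N_2$ to a solid torus $V$ with two sutures that each wind twice. Neither is a product, so $R_0$ and $R_1$ span an edge.

We now find the link of this edge. A minimal genus surface in $N_1$ or $N_2$ can be isotoped to meet each product disc in one arc. It then meets $G$ or $V$ in incompressible annuli bounded by the sutures. In $V$ such an annulus is parallel to an end. In $G$ the possibilities correspond to the five non-crossing matchings of six points on a circle. Two of these give the ends of $N_1$, and the other three give minimal genus surfaces $S_1,S_2,S_3$.

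Let $Y$ be the union of the vertical annuli of $N_1$ and the product part outside $G$. Then $H_1(N_1,Y)$ is the reduced zeroth homology of the six sutures. For a surface $S$ as above, the image of $H_1(S,\partial S)$ is spanned by the differences of matched sutures. So the matching is an isotopy invariant in $N_1$, and by Remark \ref{waldremark} the five surfaces are distinct in $\ms(L)$. The part of $G$ below $S_i$ joins exactly two of the three bottom annuli, a different pair for each $i$. Disjoint surfaces can be put into this position simultaneously, so no $S_i$ can be placed below another. The link is therefore three points.

It remains to show that $L$ is hyperbolic. It is not fibred, so by \cite{Thurston} we need only show that an incompressible torus $T\subset E$ is boundary parallel. Minimise the intersection of $T$ with $R_0\cup R_1$. This is non-empty, and cuts $T$ into annuli that are not boundary compressible towards $R_0\cup R_1$. Let $Q$ be one of them. Shrink $G$ or $V$ away from the vertical annuli, so that its frontier consists of product annuli, and make $Q$ meet these minimally. Any arc of intersection then spans both $Q$ and a product annulus. If there were such an arc, $G$ or $V$ would have a meridian disc crossing the sutures just twice, which is not the case. Hence each curve $\delta$ of $T\cap(R_0\cup R_1)$ can be isotoped off $\gamma\cup c$ or off $\gamma\cup c'$.

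Identify the surface containing $\delta$ with $R_0$, and cut it along the co-core $b$ of the last band to recover $R$, with $\delta$ meeting $b$ minimally. By the choice of $a$, the curve $\delta$ is cut into arcs that are inessential in $R$. Each is parallel to a component of $\partial R_0\setminus b$, so $\delta$ is parallel to $\partial R_0$. An outermost such curve gives an annulus from $T$ to a longitude of $L$. Now $T$ bounds a knotted solid torus containing $L$, in which $L$ is parallel to a $(p,q)$ curve on $T$ with winding number $p\neq0$ and framing $pq=0$. So $L$ is a core of this solid torus, and $T$ is boundary parallel.
\end{proof}

\end{document}
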